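# A sharp threshold for local estimates of conformal $Q$-curvature equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $(-\Delta)^m u=Ku^{(n+2m)/(n-2m)}$ outside a singular set $\Lambda$. We prove that $u\le C\,\mathrm{dist}(\cdot,\Lambda)^{-(n-2m)/2}$ near $x_0\in\Lambda$ whenever $\liminf_{x\to x_0}u$ exceeds an explicit threshold determined by $K$. This contains the theorem of Jin and Yang and weakens its hypotheses on $u$, on $\Lambda$ and on $K$. If $K$ is a Morse function and $n\ge 2m+4$, the threshold is $-\infty$, so neither sign conditions nor a lower bound on $u$ are needed. For $K\in C^2$ we determine exactly which 2-jets force the estimate, and we give counterexamples with $K\in C^\infty$ for every $n\ge2m+4$. The estimate also holds for integral equations of every order, including the fractional range left open by Jin and Yang.

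## 1. Introduction

Let $1\le m<n/2$ be an integer, and put
$$a=\frac{n-2m}{2},\qquad p=\frac{n+2m}{n-2m},\qquad p'=\frac p{p-1}.$$
Let $K$ be positive and continuous on an open set $\Omega\subset\mathbb R^n$, and let $\Lambda\subset\Omega$ be relatively closed. We consider solutions $u\in C^{2m}(\Omega\setminus\Lambda)$ of
$$(-\Delta)^m u=Ku^p,\quad u>0\qquad\text{in }\Omega\setminus\Lambda. \tag{1}$$
The question is whether, near a point $x_0\in\Lambda$,
$$u(x)\le C\,\mathrm{dist}(x,\Lambda)^{-a}. \tag{2}$$

### 1.1 Known results

For $m=1$, estimate (2) is due to Caffarelli–Gidas–Spruck [CGS] and Chen–Lin [CL1] when $K\equiv1$. For variable $K$ it was proved under flatness conditions in [CL2, Lin, Z, TZ].

For $m\ge2$ and $K\equiv1$, it was proved by Jin–Xiong [JX] and Du–Yang [DY1] under the sign conditions
$$(-\Delta)^i u\ge0\quad\text{in }\Omega\setminus\Lambda,\qquad 1\le i\le m-1. \tag{3}$$

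The best result I know for variable $K$ is that of Jin and Yang [JY, Theorem 1.2]. They assume (3). They assume that $\Lambda$ is compact with upper Minkowski dimension less than $a$, or is a closed manifold of dimension at most $a$. Their hypothesis on $K$ implies that one of the following holds near each $x_0\in\Lambda$.

* **(K1)$_\beta$**, for some $\beta\ge1$. Here $K\in C^1$ and $c_1|x-x_0|^{\beta-1}\le|\nabla K(x)|\le c_2|x-x_0|^{\beta-1}$ with $c_1,c_2>0$. In addition, $|\nabla K(z)-\nabla K(x)|=o(|x-x_0|^{\beta-1})$ as $x\to x_0$ and $|z-x|/|x-x_0|\to0$. The case $\beta=1$ means $\nabla K(x_0)\ne0$.
* **(K2).** Here $K\in C^{[a]}$, and if $a\notin\mathbb N$ then $\nabla^{[a]}K$ has modulus of continuity $o(t^{a-[a]})$. In addition, $|\nabla^iK(x)|\le o(1)|\nabla K(x)|^{(a-i)/(a-1)}$ as $x\to x_0$, for $2\le i\le[a]$.

For $K\equiv1$ and $\Lambda=\{0\}$, Huang–Li–Pu [HLP] recently showed that (3) can be replaced by $\liminf_{x\to0}u>0$. They, and Wei–Yang–Yang [WYY], also constructed singular solutions with $\liminf_{x\to0}u=0$ for $m=2$ and every $n\ge5$. By [WYY, Corollary 1.2], estimate (2) can then fail. So (3) cannot simply be deleted from the Jin–Yang theorem.

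For $n\ge2m+4$, Taliaferro [T] (for $m=1$) and Du–Yang [DY2] constructed $K\in C^1$ admitting arbitrarily large singular solutions.

### 1.2 The threshold

Let $\nu$ be the probability measure on $\mathbb R^n$ proportional to $(1+|y|^2)^{-n}dy$. Restrict $K$ to a ball around $x_0$ and extend it to a bounded function on $\mathbb R^n$. Its mean and variance at scale $r$ are
$$F(x,r)=\int K(x+ry)\,d\nu(y),\qquad W(x,r)=\int|K(x+ry)-F(x,r)|^2d\nu(y).$$
Define
$$D_L=-r\partial_rF-L\,r|\nabla_xF|+L^2W,$$
$$\Theta_K(x_0)=\liminf_{L\to\infty}\ \limsup_{x\to x_0,\ r/|x-x_0|\to0}\ r^{-a}D_L(x,r)\in[-\infty,\infty].$$
Changing the extension changes $D_L$ by $O(r^n)$, so $\Theta_K(x_0)$ depends only on the germ of $K$. Finally, put
$$U(y)=\Big(\frac2{1+|y|^2}\Big)^a,\quad \omega=\frac{\Gamma(n-a)}{\Gamma(a)},\quad A=\int U^{-1}d\nu,\quad\gamma=nA\,\omega^{-1/(p-1)}.$$

**Theorem 1.** *Let $u$ solve (1), and assume one of the following.*

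*(a) $\Lambda$ has zero $W^{2m,p'}$-capacity. This holds if $\mathcal H^a(\Lambda)<\infty$.*

*(b) $\Lambda$ has zero Newtonian capacity, and (3) holds.*

*Let $x_0\in\Lambda$ and $\ell=\liminf_{x\to x_0}u(x)\in[0,\infty]$. Then (2) holds near $x_0$ provided that*
$$\gamma K(x_0)^{p'}\,\ell>\Theta_K(x_0). \tag{4}$$

*The estimate is uniform in the following sense. Suppose that $\overline{B_{2R}(x_0)}\subset\Omega$ and that $u\ge\ell_0$ in $B_R(x_0)\setminus\Lambda$, where $\ell_0\in[0,\infty)$ satisfies (4). Then $C$ and the neighbourhood depend only on $n,m,K,x_0,R,\ell_0$, and not on $u$ or $\Lambda$.*

The threshold is easy to bound. Write $C^{(t)}=C^{0,t}$ for $0<t\le1$ and $C^{(t)}=C^{1,t-1}$ for $1<t\le2$.

**Proposition 2.** *Write $\Theta=\Theta_K(x_0)$. All hypotheses are imposed near $x_0$.*

1. *(K1)$_\beta$ or (K2) implies $\Theta\le0$.*
2. *(K1)$_\beta$ with $\beta\le a$ implies $\Theta=-\infty$.*
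3. *If $a\le2$ and $K\in C^{(a)}$, then $\Theta<\infty$.*
4. *If $K$ is subharmonic and $K\in C^{(t)}$ for some $t\in(a/2,2]$, then $\Theta\le0$.*
5. *Let $K\in C^2$. If $a=2$, then $\Theta\le-\Delta K(x_0)/(n-2)$. If $a>2$ and $\Delta K(x_0)>0$, then $\Theta=-\infty$.*

In case (b) of Theorem 1, $u$ extends to a positive superharmonic function, so $\ell>0$. The singular sets in [JY] have $\mathcal H^a(\Lambda)<\infty$ and zero Newtonian capacity. Thus Theorem 1 and Proposition 2(1) contain [JY, Theorem 1.2]. They improve it in four ways.

* **Singular set.** Under the same hypotheses on $u$ and $K$, the set $\Lambda$ may be any closed set of zero Newtonian capacity. The admissible dimension rises from $(n-2m)/2$ to $n-2$.
* **Sign conditions.** In case (a), the condition $\ell>0$ replaces (3) for every $K$ allowed in [JY]. No extra condition on $u$ is needed if $n\ge2m+2$, $K\in C^1$ and $\nabla K(x_0)\ne0$. The same is true if $n\ge2m+4$, $K\in C^2$, and either $K$ is a Morse function or $\Delta K(x_0)>0$. By [WYY], this is false for constant $K$.
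* **Curvature.** If $n\le2m+7$ and $\ell>0$, every subharmonic $K\in C^{1,1}$ is allowed. If $n\le2m+4$ and $u\to\infty$ at $x_0$, every $K\in C^{(a)}$ is allowed. Neither statement assumes flatness.
* **Uniformity.** The constant depends on $u$ only through a lower bound. When $\Theta_K(x_0)<0$, it does not depend on $u$ at all.

### 1.3 Sharpness

Call the 2-jet of $K$ at $x_0$ *exceptional* if $\nabla K(x_0)=0$, $\det\nabla^2K(x_0)=0$, and either

* $n=2m+4$ and $\Delta K(x_0)<0$, or
* $n\ge2m+5$ and $\Delta K(x_0)\le0$.

**Theorem 3.** *(i) In the setting of Theorem 1, let $K\in C^2$ and $\ell>0$. If the 2-jet of $K$ at $x_0$ is not exceptional, then (2) holds near $x_0$.*

*(ii) For every exceptional 2-jet at $0$, there are a ball $\Omega$ centred at $0$, a positive $K\in C^2(\Omega)$ with that jet, and a solution of (1) and (3) with $\Lambda=\{0\}$ and $\ell>0$ for which (2) fails.*

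*(iii) In (ii), if $n=2m+4$ or $\Delta K(0)=0$, one can take $K\in C^\infty(\Omega)$ and make $u$ exceed any prescribed growth rate along a sequence tending to $0$. If $n=2m+4$, these examples satisfy $\gamma K(0)^{p'}\ell=\Theta_K(0)>0$.*

So, under (3), estimate (2) holds for all smooth $K$ if and only if $n\le2m+3$. The strict inequality in (4) cannot be relaxed, and the constant $\gamma$ is optimal when $n=2m+4$. I do not claim that (4) is necessary for each individual $K$.

Part (iii) raises the regularity of $K$ in the existence of large solutions from $C^1$ in [T, DY2] to $C^\infty$. I have not been able to consult the very recent preprint [P2] on large solutions of the scalar curvature equation, which may overlap with the examples in Theorem 3.

### 1.4 Integral equations

Now let $n\ge2$ and let $\sigma\in(0,n/2)$ be real. Define $a,p,\gamma,\Theta_K$ as above, with $\sigma$ in place of $m$. Proposition 2 will be proved in this generality. Let $I_\sigma\mu=c_{n,\sigma}|\cdot|^{2\sigma-n}*\mu$ be the Riesz potential that inverts $(-\Delta)^\sigma$.

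Fix $B=B_R(x_0)$, a positive $K\in C(\overline B)$, and $\sigma_1,\dots,\sigma_J\in(0,n/2)$. Consider
$$u=I_\sigma(Ku^p1_B)+H+h\quad\text{in }B\setminus\Sigma,\qquad H=\sum_{i=1}^JI_{\sigma_i}\mu_i. \tag{5}$$
Here $\Sigma\subset\overline B$ is a closed null set containing $x_0$, and $u\in L^p(B)\cap C(B\setminus\Sigma)$. The $\mu_i$ are nonnegative measures on $\Sigma$. The function $h\in C(B)$ may change sign.

**Theorem 4.** *Let $\ell_0\in[0,\infty)$ satisfy (4), let $M>0$, and let $\mathcal F\subset C(B)$ be compact for locally uniform convergence. There are $C,\rho>0$ such that every solution of (5) with*
$$u\ge\ell_0,\qquad \int_Bu^p+\sum_i\mu_i(\Sigma)\le M,\qquad h\in\mathcal F$$
*satisfies $u\le C\,\mathrm{dist}(\cdot,\Sigma)^{-a}$ in $B_\rho(x_0)\setminus\Sigma$.*

If $H=0$ and $h>0$, then $u$ has a positive lower bound near $x_0$, and we may shrink $B$ accordingly. Hence Theorem 4 and Proposition 2(1) extend [JY, Theorem 1.6] to $0<\sigma<1$. This case was left open in [JY, Remark 1.8].

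**Method.** We replace the moving spheres argument of [JY] by linearization around a single bubble. By convexity, the nonlinear remainder is nonnegative. After stereographic projection, everything far from the bubble therefore acts as a positive mass at the north pole. Testing against the first spherical harmonics balances this mass against $r\nabla F$.

The function $F$ is the usual reduced functional of the Nirenberg problem; compare [CY]. An argument in a related spirit, using a Green identity and an $L^1$ estimate against a quadratic remainder, appears in [P1] for the Yamabe equation.

## 2. The linearized operator

Unless a domain is indicated, $\|\cdot\|_s$ is the norm of $L^s(\nu)$. Put
$$U_{x,r}=r^{-a}U\Big(\frac{\cdot-x}r\Big),\qquad \xi(y)=\frac{(2y,\,|y|^2-1)}{1+|y|^2}\in S^n,\qquad e=(0,\dots,0,1).$$
We have $U=\omega I_\sigma(U^p)$ and $d\nu=|S^n|^{-1}U^{p+1}dy$. The map $\xi$ carries $\nu$ to the uniform measure on $S^n$.

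Direct differentiation gives
$$r\nabla_{x,r}U_{x,r}=a\,U_{x,r}\,\xi\Big(\frac{\cdot-x}{r}\Big),\qquad r\nabla_{x,r}F=n\int K(x+ry)\,\xi\,d\nu. \tag{6}$$
Apply the second identity to polynomials, using $\int|y|^2d\nu=n/(n-2)$ when $n\ge3$. For a vector $G$ and a quadratic form $q$ we get
$$\int\xi\,d\nu=0,\qquad n\int(G\cdot y)\,\xi\,d\nu=(G,0),\qquad n\int q\,\xi\,d\nu=\frac{\Delta q}{n-2}\,e, \tag{7}$$
the last identity for $n\ge3$.

Define $Tf=\omega U^{-1}I_\sigma(U^pf)$. Then $T1=1$. Moreover $|\xi(y)-\xi(z)|^{2a}=U(y)U(z)|y-z|^{2a}$ and $(\frac12|\xi-e|^2)^a=U$. It follows that
$$Tf(y)=\frac1A\int\big(\tfrac12|\xi(y)-\xi(z)|^2\big)^{-a}f(z)\,d\nu(z),\qquad \omega\,c_{n,\sigma}|S^n|=\frac{2^a}A. \tag{8}$$
Thus $T$ is symmetric and positivity preserving, and it is compact on $L^s(\nu)$ for $1\le s\le\infty$. It maps $L^1$ boundedly into $L^s$ for $s<n/(2a)=(p+1)/2$.

By the Funk–Hecke formula (see [B]), $T$ acts on spherical harmonics of degree $k$ with eigenvalue $\prod_{i=0}^{k-1}\frac{a+i}{n-a+i}$. These eigenvalues decrease strictly in $k$, and the one for $k=1$ is $1/p$. Hence
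$$\ker(1-pT)=\mathcal N:=\operatorname{span}(\xi_1,\dots,\xi_{n+1}).$$
Let $\Pi$ be the $L^2(\nu)$-orthogonal projection onto $\mathcal N$. By the Fredholm alternative, $\mathcal L=(1-pT+\Pi)^{-1}(1-\Pi)$ is bounded on every $L^s(\nu)$, and
$$\mathcal L(1-pT)=(1-pT)\mathcal L=1-\Pi. \tag{9}$$
Finally, evaluating $pT\xi=\xi$ at the north pole gives
$$p\int U^{-1}\xi\,d\nu=Ae. \tag{10}$$

## 3. Proof of Theorem 4

Take $x_0=0$, and extend $K$ by $K(0)$ outside $\overline B$. Suppose the theorem is false. Then there are solutions $(u_j,\Sigma_j,H_j,h_j)$ and points $z_j\to0$ with
$$d_j^a\,u_j(z_j)\to\infty,\qquad d_j=\mathrm{dist}(z_j,\Sigma_j)\le|z_j|.$$
We pass to subsequences freely. In particular, $h_j\to h_\infty$ locally uniformly in $B$.

Fix $s\in(1,2)$ with $2as<n$ and $(n-2\sigma_i)s<n$ for all $i$. Note that $s<p$. Extend $u_j$ by $0$ outside $B$, and define $h_j$ there so that (5) holds almost everywhere in $\mathbb R^n$. By (5) and the mass bound, $h_j$ is bounded in $L^s(B_{2R})$ and in $L^\infty(\mathbb R^n\setminus B_{2R})$.

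### Step 1. Finding a bubble

This step is standard; compare [JY, Section 4]. Let $\bar z_j$ maximize $(d_j/2-|x-z_j|)^au_j(x)$ on $\overline{B_{d_j/2}(z_j)}$. Put
$$2\rho_j=d_j/2-|\bar z_j-z_j|,\qquad\lambda_j=u_j(\bar z_j)^{-1/a},\qquad w_j(y)=\lambda_j^au_j(\bar z_j+\lambda_jy).$$
Then $\rho_j/\lambda_j\to\infty$, $w_j(0)=1$, and $w_j\le2^a$ for $|y|\le\rho_j/\lambda_j$.

For fixed $\rho$, equation (5) gives, uniformly on $B_{\rho/2}$,
$$w_j=I_\sigma\big(K(\bar z_j+\lambda_j\cdot)\,w_j^p1_{B_\rho}\big)+G_{j,\rho}+o(1).$$
Here $G_{j,\rho}$ is a sum of Riesz potentials of nonnegative measures carried outside $B_\rho$. Hence, on $B_{\rho/2}$,
$$G_{j,\rho}\ge0,\qquad|\nabla G_{j,\rho}|\le CG_{j,\rho}(0)/\rho\le C/\rho.$$
The first term in the formula for $w_j$ is equicontinuous. So $w_j\to w$ locally uniformly, and $w-K(0)I_\sigma(w^p1_{B_\rho})$ is nonnegative and $C/\rho$-Lipschitz on $B_{\rho/2}$.

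Letting $\rho\to\infty$ gives $w=K(0)I_\sigma(w^p)+c$ with a constant $c\ge0$. Since $I_\sigma1=\infty$, we have $c=0$. Since $w(0)=1$, $w$ is positive. By [CLO, Li], every positive continuous solution of $w=K(0)I_\sigma(w^p)$ has the form $(\omega/K(0))^{1/(p-1)}U_{z,t}$.

We obtain $\tilde x_j\to0$ and $\tilde r_j>0$ with $\mathrm{dist}(\tilde x_j,\Sigma_j)/\tilde r_j\to\infty$ such that
$$\tilde w_j:=\tau_j\tilde r_j^{\,a}u_j(\tilde x_j+\tilde r_j\,\cdot)\to U\quad\text{locally uniformly}.$$
Here we normalize with $K_j:=F(\tilde x_j,\tilde r_j)\to K(0)$ and $\tau_j:=(K_j/\omega)^{1/(p-1)}$.

### Step 2. Choosing the centre and scale

Let $(\zeta_j,t_j)$ minimize $\int_{B_1}(\tilde w_j-U_{\zeta,t})^2dy$ over $|\zeta|+|t-1|\le1/2$. Then $(\zeta_j,t_j)\to(0,1)$. Put $x_j=\tilde x_j+\tilde r_j\zeta_j$ and $r_j=\tilde r_jt_j$. Since $0\in\Sigma_j$,
$$x_j\to0,\qquad |x_j|/r_j\ge\mathrm{dist}(x_j,\Sigma_j)/r_j\to\infty. \tag{11}$$

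From now on we usually omit the index $j$. Constants are independent of $j$, and $W=W(x_j,r_j)$. Define
$$v(y)=1+\phi(y)=\frac{\tau r^au(x+ry)}{U(y)},\qquad k(y)=1+\kappa(y)=\frac{K(x+ry)}{K_j}.$$
Then $\phi\in L^p(\nu)$, and $\phi\to0$ locally uniformly. The function $k$ lies between two positive constants, and $\kappa\to0$ pointwise.

The probability measures defining $F(x,r)$ and $F(\tilde x,\tilde r)$ have uniformly comparable densities. By Jensen's inequality, $|K_j-F(x,r)|^2\le CW$. Thus, with $s'=s/(s-1)$,
$$\|\kappa\|_2^2\le CW,\qquad\|\kappa\|_{s'}\to0. \tag{12}$$

By (6), the first-order condition for the minimum is
$$\int_{\mathcal O_j}\phi\,\xi\,U^2dy=0,\qquad\mathcal O_j=(B_1-\zeta_j)/t_j.$$
Let $\Pi_j$ be the orthogonal projection onto $\mathcal N$ in $L^2(\mathcal O_j,U^2dy)$, so that $\Pi_j\phi=0$. Since $B_{1/2}\subset\mathcal O_j\subset B_2$, the operators $\Pi_j$ are uniformly bounded from $L^1(\nu)$ to $\mathcal N$. So $\mathcal L_j=(1-\Pi_j)\mathcal L$ is uniformly bounded on $L^s(\nu)$ and on $L^2(\nu)$. By (9),
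$$\phi=\mathcal L_j(\phi-pT\phi). \tag{13}$$

Equation (5) becomes $v=T(kv^p)+g$, where
$$g(y)=\tau r^a\,\frac{(H+h)(x+ry)}{U(y)}.$$
Put $N=v^p-1-p\phi$. By convexity, **$N\ge0$**. The equation now reads
$$\phi-pT\phi=T\kappa+T(kN+p\kappa\phi)+g. \tag{14}$$
Define
$$X=\frac1{\tau Ar^a}\int kN\,d\nu+H(x)\ge0,\qquad E=r^a(1+X).$$
Each $X=X_j$ is finite. We will not need an upper bound for the sequence.

### Step 3. The term $g$

We claim that
$$\big\|g-\tau r^a\big(H(x)+h_\infty(0)\big)U^{-1}\big\|_s=o(E). \tag{15}$$
The measure $U^{-s}d\nu$ is comparable to $(1+|y|)^{-n-\delta}dy$, where $\delta=n-2as>0$.

First consider $\int|h_j(x+ry)-h_\infty(0)|^s(1+|y|)^{-n-\delta}dy$. The part where $x+ry\in B_{R/2}$ tends to $0$ by dominated convergence. The rest is at most
$$Cr^\delta\int_{|z|\ge R/2}(1+|h_j(z)|^s)\,|z|^{-n-\delta}dz\to0.$$

Next let $\alpha=n-2\sigma_i$. We have
$$\int\Big|\frac{|\zeta|^\alpha}{|y-\zeta|^\alpha}-1\Big|^s(1+|y|)^{-n-\delta}dy\to0\qquad\text{as }|\zeta|\to\infty.$$
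Indeed, dominated convergence applies where $|y-\zeta|\ge|\zeta|/2$. The remaining region contributes $O(|\zeta|^{-\delta})$, because $\alpha s<n$.

Apply this with $\zeta=(z-x)/r$ for $z\in\Sigma_j$. By (11) and Minkowski's integral inequality,
$$\|(H(x+r\,\cdot)-H(x))U^{-1}\|_s\le o(1)H(x).$$
This proves (15). In particular, $\|g\|_s\le CE$.

### Step 4. The balance law

Split $\phi=\phi_1+\phi_2$ with $\phi_1=\mathcal L_jT\kappa$. By (12),
$$\|\phi_1\|_2^2\le CW,\qquad\|\kappa\phi\|_1\le CW+o(1)\|\phi_2\|_s.$$
Since $N\ge0$, we have $\|kN\|_1\le CE$. By (13), (14) and the boundedness of $T:L^1\to L^s$,
$$\|\phi_2\|_s\le C(E+\|\kappa\phi\|_1).$$
Absorbing the $o(1)$ term gives
$$\|\phi_2\|_s\le C(E+W),\qquad\|\kappa\phi\|_1\le CW+o(E). \tag{16}$$

Choose $R_j\to\infty$ so slowly that $\sup_{B_{R_j}}|\phi|\to0$. On $B_{R_j}$ we have
$$N\le C\phi^2\le C(\phi_1^2+2|\phi||\phi_2|).$$
Therefore $\int_{B_{R_j}}kN\,d\nu\le CW+o(E)$. Outside $B_{R_j}$ we have $|\xi-e|\le2/R_j$. Using $N\ge0$ again, we conclude that
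$$\int kN\,\xi\,d\nu=\Big(\int kN\,d\nu\Big)e+O(W)+o(E). \tag{17}$$

Now integrate (14) against $p\,\xi\,d\nu$. Since $T$ is symmetric and $pT\xi=\xi$,
$$0=\int(\kappa+kN+p\kappa\phi+pg)\,\xi\,d\nu.$$
By (6) and (7), $\int\kappa\,\xi\,d\nu=r\nabla_{x,r}F/(nK_j)$. Insert (10), (15), (16) and (17), and use $nK_j\tau A=\gamma K_j^{p'}$. The result is
$$\boxed{\;r\nabla_{x,r}F(x,r)=-\gamma K_j^{p'}r^a\big(X+h_\infty(0)\big)\,e+O(W)+o\big(r^a(1+X)\big).\;} \tag{18}$$

### Step 5. A lower bound for $X$

We claim that
$$\liminf_jX_j+h_\infty(0)\ge\ell_0. \tag{19}$$
Let $V=\tau^{-1}U_{x,r}$ and $\tilde N=u^p-V^p-pV^{p-1}(u-V)\ge0$. A change of variables and (8) give
$$X=c_{n,\sigma}\int\frac{K(z)\tilde N(z)}{(r^2+|z-x|^2)^a}\,dz+H(x).$$
Since $\int V^pdz=O(r^a)$ and $\int u^p\,dz\le M$, Hölder's inequality shows that $\tilde N-u^p\to0$ in $L^1(\mathbb R^n)$.

Let $\bar\mu_0$ be the weak limit of $Ku_j^p\,dz$ on $\overline B$, and let $\bar\mu_i$ be the weak limits of the measures $\mu_i$. Put
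$$P=I_\sigma\bar\mu_0+\sum_iI_{\sigma_i}\bar\mu_i.$$
Truncate the kernels at a fixed height, let $j\to\infty$, and then let the height tend to infinity. This gives $\liminf X_j\ge P(0)$. So (19) holds if $P(0)=\infty$.

Suppose that $P(0)<\infty$. By (5), $u_j\to P+h_\infty$ in distributions on $B$. Hence $P+h_\infty\ge\ell_0$ almost everywhere in $B$. For $0<\alpha<n$, the mean of $|\cdot-z|^{-\alpha}$ over $B_\rho$ is at most $C|z|^{-\alpha}$, uniformly in $\rho$. By dominated convergence, the means of $P$ over $B_\rho$ tend to $P(0)$ as $\rho\to0$. Thus $P(0)+h_\infty(0)\ge\ell_0$, which proves (19).

### Step 6. Conclusion

By (18),
$$D_L(x_j,r_j)\ge\gamma K_j^{p'}r^a\big(X+h_\infty(0)\big)+\big(L^2-C(1+L)\big)W-(1+L)\,o\big(r^a(1+X)\big),$$
with $C$ independent of $L$. For large $L$, the coefficient of $W$ is positive. By (19), for every such $L$,
$$\liminf_j\ r_j^{-a}D_L(x_j,r_j)\ge\gamma K(0)^{p'}\ell_0.$$
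In view of (11), this means $\Theta_K(0)\ge\gamma K(0)^{p'}\ell_0$, contradicting (4). ∎

## 4. Proof of Theorem 1

It suffices to prove the uniform statement. Indeed, if $\ell=0$ we take $\ell_0=0$. Otherwise we take $\ell_0\in(0,\ell)$ satisfying (4), and then choose $R$ small.

Let $x_0=0$, $B=B_R$ and $\Sigma=\Lambda\cap\overline B$. This is a null set. We claim that
$$(-\Delta)^mu=Ku^p+\sum_{i=1}^m(-\Delta)^{m-i}\mu_i\ \text{ in }\mathcal D'(B),\qquad\int_Bu^p+\sum_i\mu_i(\Sigma)\le M, \tag{20}$$
where the $\mu_i$ are nonnegative measures on $\Sigma$ and $M=M(n,m,K,R)$.

Assume (20). Then $h=u-I_m(Ku^p1_B)-\sum_iI_i\mu_i$ is polyharmonic in $B$, and its $L^1(B)$ norm is bounded in terms of $n,m,K,R$. By interior estimates, $h$ lies in a fixed compact subset of $C(B)$. So Theorem 4 applies. Since $\mathrm{dist}(\cdot,\Sigma)=\mathrm{dist}(\cdot,\Lambda)$ on $B_{R/2}$, Theorem 1 follows.

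**Proof of (20) in case (a).** We use the test function method of Baras and Pierre [BP]. Since $n-2mp'=a$, sets of finite $\mathcal H^a$ measure have zero capacity [AH, Theorem 5.1.9].

By [AH, §3.3], zero capacity provides functions $\eta_k\in C_c^\infty$ such that $0\le\eta_k\le1$, $\eta_k=1$ near $\Lambda\cap\overline{B_{2R}}$, and $\eta_k\to0$ in $W^{2m,p'}$ and almost everywhere. By the Gagliardo–Nirenberg inequality, $|\nabla^i\eta_k|^{2m/i}\to0$ in $L^{p'}$ for $1\le i\le2m$.

Take $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B$. Put $\psi_k=\chi(1-\eta_k)$, and fix an integer $l\ge2mp'$. Then $l-2m\ge l/p$, so
$$|\Delta^m(\psi_k^l)|\le C\psi_k^{l/p}\sum_{i=1}^{2m}|\nabla^i\psi_k|^{2m/i}.$$
Test (1) with $\psi_k^l$ and apply Hölder's inequality. For large $k$ we get
$$\int Ku^p\psi_k^l\le C(n,m,R)\Big(\int u^p\psi_k^l\Big)^{1/p}.$$
By Fatou's lemma, $\int_Bu^p\le M$.

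For $\varphi\in C_c^\infty(B)$, test (1) with $\varphi(1-\eta_k)$ and let $k\to\infty$. Since $u\in L^p(B)$ and $\varphi\eta_k\to0$ in $W^{2m,p'}$, we obtain (20) with $\mu_i=0$.

**Proof of (20) in case (b).** Put $u_i=(-\Delta)^iu$ on $\Omega\setminus\Lambda$, so that $u_m=Ku^p$. For $i<m$, the function $u_i$ is nonnegative and superharmonic off the closed polar set $\Lambda$. It therefore extends superharmonically to $\Omega$ [AG, Theorem 5.2.1]. Thus $u_{i+1}\in L^1_{\rm loc}(\Omega)$ and
$$-\Delta u_i=u_{i+1}+\mu_{i+1}\quad\text{in }\mathcal D'(\Omega),$$
with $\mu_{i+1}\ge0$ carried by $\Lambda$. Iterating, and restricting the measures to $\Sigma$, gives the identity in (20).

Let $\varphi>0$ be the first Dirichlet eigenfunction of $B_{2R}$, with eigenvalue $\lambda$. A nonnegative superharmonic function dominates the Green potential of its Riesz measure. Hence
$$\lambda\int u_i\varphi\ge\int u_{i+1}\varphi+\int\varphi\,d\mu_{i+1},\qquad0\le i<m.$$
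It follows that
$$\int Ku^p\varphi+\sum_i\int\varphi\,d\mu_i\le C\int u\varphi\le C\Big(\int u^p\varphi\Big)^{1/p}.$$
This gives the bound in (20). ∎

## 5. Proof of Proposition 2

Take $x_0=0$. All limits are taken as $x\to0$ and $r/|x|\to0$, with $L$ fixed. Recall that $|y|^t\in L^1(\nu)$ for $0\le t<n$.

**Parts 1 and 2.** We first show that, for a suitable vector $G=G(x)$,
$$\|K(x+ry)-K(x)-rG\cdot y\|_1=o(r|G|+r^a). \tag{21}$$

Assume (K1)$_\beta$. Take $G=\nabla K(x)$ and put $d=|x|$. The function in (21) is $o(r|G|)$ for each fixed $y$. For $|y|\le d/r$ it is bounded by $Cr|G||y|$, so this region contributes $o(r|G|)$.

For $|y|>d/r$ it is bounded by $r|G||y|+C(r|y|)^{\beta_0}$, where $\beta_0=\min(\beta,n/2)$. This region contributes $o(r|G|+r^{\beta_0})$. Since $r^\beta\le rd^{\beta-1}\le Cr|G|$ and $r^{n/2}\le r^a$, we obtain (21).

Assume (K2). Take $G=0$ if $a<1$, and $G=\nabla K(x)$ otherwise. The remainder after the Taylor polynomial of degree $[a]$ is bounded by $C(r|y|)^a$, and it is $o(r^a)$ for fixed $y$. So it is $o(r^a)$ in $L^1(\nu)$. For $2\le i\le[a]$,
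$$r^i|\nabla^iK(x)|\le o(1)\,(r|G|)^{\frac{a-i}{a-1}}(r^a)^{\frac{i-1}{a-1}}=o(r|G|+r^a).$$
This proves (21) in the second case.

Next, split the integral for the variance at $|y|=r^{-1/2}$. By continuity of $K$ and (21),
$$W\le o(1)\|K(x+r\,\cdot)-K(x)\|_1+Cr^{n/2}=o(r|G|+r^a).$$
Together with (6), (7) and (21), this gives
$$D_L\le-(L-o(1))\,r|G|+o(r^a).$$
Hence $\Theta\le0$. Under (K1)$_\beta$ with $\beta\le a$ we have $r|G|\ge c_1r^a$. The inner upper limit is then at most $-c_1L$, so $\Theta=-\infty$.

**Parts 3, 4 and 5.** Let $K\in C^{(t)}$ with $t\le2$ and $t<n/2$. Take $G=0$ if $t\le1$, and $G=\nabla K(x)$ otherwise. Then
$$K(x+ry)=K(x)+rG\cdot y+O(r^t|y|^t).$$
It follows that $r\nabla_{x,r}F=(rG,0)+O(r^t)$, and that
$$W\le C(r^2|G|^2+r^{2t})\le C(r|\nabla_xF|)^2+Cr^{2t}.$$
Since $r|\nabla_xF|\to0$, for small $r$ we have
$$D_L\le-r\partial_rF+C_Lr^{2t},\qquad|r\partial_rF|\le Cr^t, \tag{22}$$
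with $C$ independent of $L$. Taking $t=a$ proves Part 3.

For Part 4, decrease $t$ if necessary so that $a/2<t<n/2$. The mean $\overline K(\rho)$ of $K$ over $\partial B_\rho(x)$ is nondecreasing on a fixed interval $(0,\rho_0)$. The function $\xi_{n+1}$ has the sign of $|y|-1$. Hence
$$r\partial_rF=n\int\big(\overline K(r|y|)-\overline K(r)\big)\xi_{n+1}\,d\nu\ge-Cr^n.$$
Now (22) gives $\Theta\le0$.

For Part 5, note that $n>4$, so (22) holds with $t=2$. Taylor's formula, (6) and (7) give
$$r\partial_rF=\frac{\Delta K(0)}{n-2}\,r^2+o(r^2).$$
Both assertions follow. ∎

## 6. Proof of Theorem 3

Part (i) follows from Theorem 1 and Proposition 2. If $a<2$, every $C^2$ function satisfies (K2). A noncritical point satisfies (K1)$_1$, and a nondegenerate critical point satisfies (K1)$_2$. Proposition 2(5) covers the remaining nonexceptional jets.

For the examples, let $a\ge2$. For a smooth positive function $b$, write
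$$\mathcal K[b]=b^{-p}(-\Delta)^mb.$$
We will insert bubbles into a background $b$ inside disjoint balls. Each insertion changes the solution only inside its own ball, so the bubbles do not interact.

### 6.1 Inserting one bubble

**Lemma 5.** *There is $\delta_0=\delta_0(n,m)>0$ with the following property. Let $b_j\to b$ in $C^\infty(\overline{B_1})$, where $0<b<\delta_0$ and $|\mathcal K[b]-1|<\delta_0$ on $\overline{B_1}$. Put $K_j=\mathcal K[b_j]$. Let $\varepsilon_j\to0^+$ and $0<t_j\le1$ satisfy*
$$\varepsilon_j^{a-2}+\|\nabla^2K_j\|_{C^1}=O(t_j),\qquad\nabla K_j(0)=o(t_j),$$
$$\frac{\Delta K_j(0)}{n-2}+\gamma K_j(0)^{p'}b_j(0)\,\varepsilon_j^{a-2}=o(t_j). \tag{23}$$
*Then for large $j$ there are smooth positive functions $u_j$, equal to $b_j$ outside $B_{1/2}$, such that:*

* *$u_j(0)\ge c\,\varepsilon_j^{-a}$, with $c=c(n,m)>0$;*
* *$\|\mathcal K[u_j]-K_j\|_{C^l}=o(t_j)$ for every $l$;*
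* *$(-\Delta)^iu_j\ge(-\Delta)^ib_j-o(1)$ uniformly, for $0\le i<m$.*

**Proof.** We use a Lyapunov–Schmidt reduction in which the free parameters belong to the curvature. Write $t=t_j$, $\varepsilon=\varepsilon_j$, $K_0=K_j(0)$ and $\eta=t\varepsilon^2$. Then $\varepsilon^a\le C\eta$.

*Step 1: a family of backgrounds.* Let $\theta=(\theta',\theta_0)\in\mathbb R^n\times\mathbb R$ range over a small fixed closed ball about $0$. Put
$$P(x)=\big(t\varepsilon\theta'-\nabla K_j(0)\big)\cdot x+\frac{n-2}{2n}\,t\theta_0|x|^2.$$
Fix a linear right inverse of $(-\Delta)^m$ on homogeneous polynomials. Apply it to the second-order Taylor polynomial of $Pb_j^p$ at $0$, and call the result $Q$. Then $Q$ has terms of degrees $2m+1$ and $2m+2$ only. Its coefficients are $O(t|\theta|)+o(t)$.

Put $b_\theta=b_j+Q$ and $K_\theta=\mathcal K[b_\theta]$. Then
$$K_\theta=K_j+P+O(t|x|^3). \tag{24}$$
If the ball of parameters is small enough, then $0<b_\theta<\delta_0$ and $|K_\theta-1|<\delta_0$ for large $j$.

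Outside $B_1$, set $b_\theta=0$ and $K_\theta=K_0$. We look for $\theta$ and $\psi>0$ such that
$$\psi=I_m\big(K_\theta[(b_\theta+\psi)^p-b_\theta^p]\big)\quad\text{in }\mathbb R^n. \tag{25}$$
Let $\tau=(K_0/\omega)^{1/(p-1)}$ and $V=\tau^{-1}U_{0,\varepsilon}$. As functions of $y=x/\varepsilon$, define
$$v=1+\phi=\psi/V,\qquad k=1+\kappa=K_\theta/K_0,\qquad g=b_\theta/V=\tau\varepsilon^ab_\theta(\varepsilon y)/U(y).$$
Then (25) is equivalent to
$$\phi-pT\phi=T\mathcal R,\qquad\mathcal R=\kappa v^p+N+kS,$$
where $N=v^p-1-p\phi$ and $S=(v+g)^p-g^p-v^p$.

*Step 2: the projected equation.* For $|\phi|\le1/2$,
$$|S|+|\partial_vS|\le\begin{cases}Cg,&g\le1,\\ Cg^{p-1},&g\ge1.\end{cases} \tag{26}$$
For any $\delta>0$, the right side is at most $C\delta^2+C_\delta g^{p-1}$.

By the triangle inequality,
$$\frac{(\varepsilon+|x|)^{2a}}{|x-z|^{2a}(\varepsilon+|z|)^{2a}}\le C\big(|z|^{-2a}+|x-z|^{-2a}\big).$$
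Integrating over $z\in B_1$ gives $I_m(V1_{B_1})\le CV$ on $\mathbb R^n$. Therefore
$$T(g^{p-1})=K_0V^{-1}I_m(b_\theta^{p-1}V)\le C\delta_0^{p-1}.$$

Consider the map $\phi\mapsto\mathcal LT\mathcal R$ on the ball $\|\phi\|_\infty\le\delta$. Its values have norm at most $C\delta^2+C\delta_0+C_\delta\delta_0^{p-1}$. Its Lipschitz constant is at most $C\delta+C\delta_0+C_\delta\delta_0^{p-1}$. Choose first $\delta$ and then $\delta_0$ small, depending only on $n$ and $m$. The map is then a contraction of the ball into itself.

Its fixed point $\phi$ depends continuously on $\theta$. By (9), it gives a solution of (25) as soon as $\int\mathcal R\,\xi\,d\nu=0$.

*Step 3: the reduced equation.* All estimates in this step are uniform in $\theta$. By (24),
$$K_0\kappa(y)=\eta\Big(\theta'\cdot y+\frac{n-2}{2n}\theta_0|y|^2\Big)+\frac{\varepsilon^2}2\nabla^2K_j(0)(y,y)+O(\eta\varepsilon|y|^3). \tag{27}$$
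This also holds for $|y|\ge1/\varepsilon$, where $\kappa=0$. Since $n\ge6$, it follows that $\|\kappa\|_1\le C\eta$.

Fix $s\in(1,2)$ with $2as<n$. Then
$$\|g\|_s\le C\varepsilon^a,\qquad\int g^pd\nu\le C\int_{B_1}V\,dx\le C\varepsilon^a.$$
Hence $\nu(g\ge1)\le\int_{g\ge1}g\,d\nu\le\|g\|_s^s=o(\varepsilon^a)$. By Hölder's inequality, also $\int_{g\ge1}g^{p-1}d\nu=o(\varepsilon^a)$.

By (26), $\|S\|_1\le C\varepsilon^a$. Thus
$$\|\phi\|_s\le C\|\mathcal R\|_1\le C\eta+C(n,m)\,\delta\|\phi\|_s.$$
With $\delta$ chosen small, we get $\|\phi\|_s\le C\eta$. Since $\phi$ and $\kappa$ are bounded, both tend to $0$ in $L^{s'}$.

We have $N\le C|\phi|^s$ and $|\kappa(v^p-1)|\le C|\kappa\phi|$. Where $g\le1$, we also have $|S-pg|\le C(g^s+g|\phi|)$. These bounds, Hölder's inequality and dominated convergence give
$$\mathcal R=\kappa+pg+o(\eta)=\kappa+p\tau\varepsilon^ab_j(0)U^{-1}+o(\eta)\quad\text{in }L^1(\nu).$$
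Now (7), (10), (27) and (23) yield
$$nK_0\int\mathcal R\,\xi\,d\nu=\eta\theta+\varepsilon^2\Big(\frac{\Delta K_j(0)}{n-2}+\gamma K_0^{p'}b_j(0)\varepsilon^{a-2}\Big)e+o(\eta)=\eta\,(\theta+o(1)).$$
By Brouwer's theorem, this vanishes at some $\theta=\theta_j$, and $\theta_j\to0$. For this choice, $Q=o(t)$ in every $C^l(\overline{B_1})$.

*Step 4: cutting off.* By (25) and elliptic regularity, $\psi$ is smooth in $B_1$, and there $\mathcal K[b_\theta+\psi]=K_\theta$. For $i<m$, the function $(-\Delta)^i\psi$ is a Riesz potential of a positive function, so it is positive. Also $V/2\le\psi\le2V$.

In particular, $\psi=O(\varepsilon^a)$ on $\{1/8\le|x|\le3/4\}$. The differential form of (25) and interior estimates then give $\psi=O(\varepsilon^a)=o(t)$ in every $C^l(\{1/4\le|x|\le1/2\})$.

Take $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$. Then $u_j=b_j+\chi(Q+\psi)$ has all the stated properties. ∎

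### 6.2 The examples

After multiplying $u$ by a constant, we may take the prescribed jet to be $1+q(x)$, where $q$ is a degenerate quadratic form. After a rotation, $q$ does not depend on $x_n$. Put
$$z_j=(0,\dots,0,2^{-j}),\qquad\rho_j=\vartheta\,2^{-j},\qquad 0<\vartheta\le1/4.$$
The balls $B_{\rho_j}(z_j)$ are disjoint. For a background $b$, define
$$b^{(j)}(x)=\rho_j^a\,b(z_j+\rho_jx),\qquad\text{so that}\qquad\mathcal K[b^{(j)}](x)=\mathcal K[b](z_j+\rho_jx).$$

**Case A: $a=2$ and $\Delta q<0$, or $a>2$ and $\Delta q=0$.** Put $\ell_*=-\Delta q/((n-2)\gamma)$ if $a=2$, and $\ell_*=1$ otherwise.

By the Cauchy–Kovalevskaya theorem, $(-\Delta)^mb=(1+q)b^p$ has an analytic solution near $0$ with the following data on $\{x_1=0\}$:
$$b=\ell_*,\qquad(-\Delta)^ib=1\ \ (1\le i<m),\qquad\partial_1(-\Delta)^ib=0\ \ (0\le i<m).$$
On a small closed ball $\overline\Omega$ about $0$, we have $(-\Delta)^ib>0$ for $0\le i<m$.

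Fix a large $j$. Then $\mathcal K[b^{(j)}]=1+\rho_j^2q$ and $b^{(j)}(0)=\rho_j^a\ell_*$. Apply Lemma 5 to the constant sequence $b^{(j)}$, with $t=1$ and $\varepsilon\to0$. The left side of (23) is zero if $a=2$, and it tends to zero if $a>2$.

Take $\varepsilon$ small, depending on $j$, and scale back. This modifies $b$ in a compact subset of $B_{\rho_j}(z_j)$ so that:

* the curvature changes by at most $2^{-j}$ in $C^j$;
* the value at $z_j$ is as large as we please;
* conditions (3) still hold, and the new function is at least $(1-1/j)b$.

Do this for all large $j$, and call the result $u$. The curvature changes are summable in every $C^l$, and each of them vanishes near $0$. So $K=\mathcal K[u]$ extends to a positive $C^\infty$ function that agrees with $1+q$ to infinite order at $0$.

We have $\liminf_{x\to0}u=\ell_*$, and the values $u(z_j)$ exceed any prescribed sequence. In particular, we can make (2) fail.

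If $a=2$, Proposition 2(5) gives $\Theta_K(0)\le\gamma\ell_*$. Since (2) fails, Theorem 1 gives the reverse inequality. This proves (iii), and it proves (ii) in Case A.

**Case B: $a>2$ and $\Delta q<0$.** Here we use a singular background. For a spherical harmonic $Y_l$ of degree $l$,
$$(-\Delta)^m\big(|x|^{t-a}Y_l\big)=M_l(t)\,|x|^{t-a-2m}Y_l,\qquad M_l(t)=\prod_{i=0}^{m-1}\big((l+a+2i)^2-t^2\big).$$
Let
$$b=c\,|x|^{-a}(1+q_0+q_2),\qquad c^{p-1}=M_0(0),$$
where $q_0$ is a multiple of $|x|^2$ and $q_2$ is a harmonic quadratic form. Then
$$\mathcal K[b]=\Big(1+\frac{M_0(2)}{M_0(0)}\,q_0+\frac{M_2(2)}{M_0(0)}\,q_2\Big)(1+q_0+q_2)^{-p},$$
which is analytic near $0$. Moreover,
$$\frac{M_0(2)}{M_0(0)}<1<p=\prod_{i=0}^{m-1}\frac{a+2i+2}{a+2i}<\prod_{i=0}^{m-1}\frac{a+2i+4}{a+2i}=\frac{M_2(2)}{M_0(0)}.$$
So we can choose $q_0$ and $q_2$ with $\mathcal K[b]=1+q+O(|x|^4)$. For $0\le i<m$, the function $(-\Delta)^i|x|^{-a}$ is a positive multiple of $|x|^{-a-2i}$. Hence $(-\Delta)^ib>0$ in a punctured ball about $0$.

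As $j\to\infty$, the functions $b^{(j)}$ converge smoothly on $\overline{B_1}$ to $c\,\vartheta^a|z_0+\vartheta x|^{-a}$. This limit has curvature $1$ and satisfies (3) strictly. It is less than $\delta_0$ if $\vartheta$ is small. Also,
$$\mathcal K[b^{(j)}]=1+\rho_j^2q+O(\rho_j^4)\quad\text{in }C^3(\overline{B_1}).$$

Take $t_j=\rho_j^2$, and define $\varepsilon_j$ by setting the left side of (23) equal to zero. This is possible because $\Delta q<0$. Then $\varepsilon_j^{a-2}$ is comparable to $t_j$, so $\varepsilon_j\to0$.

Apply Lemma 5 to the sequence $b^{(j)}$, and scale back to obtain $u$. The curvature change in the $j$-th ball has $C^2$ norm $\rho_j^{-2}o(t_j)=o(1)$. The supports are disjoint, so the sum of the changes converges in $C^2$ and has zero 2-jet at $0$. Thus $K=\mathcal K[u]$ extends to a $C^2$ function with the prescribed jet.

Conditions (3) hold, and $u\to\infty$ at $0$. Finally,
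$$|z_j|^au(z_j)\ge c\,\varepsilon_j^{-a}\to\infty,$$
so (2) fails. This completes the proof of (ii). ∎

## References

[AG] D. Armitage, S. Gardiner, *Classical Potential Theory*, Springer, 2001.

[AH] D. Adams, L. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[B] W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality, *Ann. of Math.* 138 (1993).

[BP] P. Baras, M. Pierre, Singularités éliminables pour des équations semi-linéaires, *Ann. Inst. Fourier* 34 (1984).

[CGS] L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, *Comm. Pure Appl. Math.* 42 (1989).

[CL1] C.-C. Chen, C.-S. Lin, Local behavior of singular positive solutions of semilinear elliptic equations with Sobolev exponent, *Duke Math. J.* 78 (1995).

[CL2] C.-C. Chen, C.-S. Lin, Estimates of the conformal scalar curvature equation via the method of moving planes, *Comm. Pure Appl. Math.* 50 (1997).

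[CLO] W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, *Comm. Pure Appl. Math.* 59 (2006).

[CY] S.-Y. A. Chang, P. Yang, A perturbation result in prescribing scalar curvature on $S^n$, *Duke Math. J.* 64 (1991).

[DY1] X. Du, H. Yang, Local behavior of positive solutions of higher order conformally invariant equations with a singular set, *Calc. Var. PDE* 60 (2021); arXiv:2005.11998.

[DY2] X. Du, H. Yang, Large singular solutions for conformal $Q$-curvature equations on $\mathbb S^n$, arXiv:2009.02069.

[HLP] X. Huang, Y. Li, Y. Pu, Sharp condition for superharmonicity of positive singular solutions to the critical polyharmonic equation, arXiv:2611.08984.

[JX] T. Jin, J. Xiong, Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities, *Ann. Inst. H. Poincaré C* 38 (2021).

[JY] T. Jin, H. Yang, Local estimates for conformal $Q$-curvature equations, arXiv:2107.04437.

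[Li] Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, *J. Eur. Math. Soc.* 6 (2004).

[Lin] C.-S. Lin, Estimates of the scalar curvature equation via the method of moving planes III, *Comm. Pure Appl. Math.* 53 (2000).

[P1] *Isolated singularities of solutions to the Yamabe equation in higher dimensions I*, arXiv:2609.28323.

[P2] *Large singular solutions for the conformal scalar curvature equation*, arXiv:2612.05208.

[T] S. Taliaferro, Existence of large singular solutions of conformal scalar curvature equations in $S^n$, *J. Funct. Anal.* 224 (2005).

[TZ] S. Taliaferro, L. Zhang, Asymptotic symmetries for conformal scalar curvature equations with singularity, *Calc. Var. PDE* 26 (2006).

[WYY] J. Wei, H. Yang, R. Yang, Failure of superharmonicity near an isolated singularity of the critical biharmonic equation, arXiv:2611.05998.

[Z] L. Zhang, Refined asymptotic estimates for conformal scalar curvature equation via moving sphere method, *J. Funct. Anal.* 192 (2002).
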